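# Diagonally Split Toric Varieties and Excluded Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which toric varieties are diagonally split at a given integer $q\ge 2$. For even $q$ the answer is known to be unimodularity of the ray generators. For odd $q$ we show that there are exactly two obstructions, one of rank one and one of rank two. In particular, a toric variety that is diagonally split at some $q$ is diagonally split at every odd $q$. The proof rests on a characterization of the systems of linear forms for which a polyhedron contains a lattice point as soon as its affine hull does. Finally, we construct smooth toric Fano varieties for which the splitting criterion fails by an arbitrarily large factor.

## Introduction

Let $X$ be the toric variety of a fan in a lattice $N$, and let $q\ge 2$ be an integer. Multiplication by $q$ induces an endomorphism $F_q$ of $X\times X$. The variety $X$ is called *diagonally split at $q$* if the natural map $\mathcal O_{X\times X}\to (F_q)_*\mathcal O_{X\times X}$ has a linear retraction that preserves the ideal sheaf of the diagonal. For $q$ prime this is the toric form of a Frobenius splitting compatible with the diagonal, a standard tool for proving surjectivity of multiplication maps (see [2]).

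S. Payne translated this property into convex geometry and found that it fails for some toric varieties (see [8]). This raised the problem of characterizing the diagonally split ones in terms of the set $V(X)$ of primitive ray generators.

The closest earlier work is that of J. Chou, M. Hering, S. Payne, R. Tramel and B. Whitney [3]. They prove that $X$ is diagonally split at all $q$, or equivalently at one even $q$, if and only if $V(X)$ is unimodular. For odd $q$ they give a necessary condition, namely that $V(X)$ be 2-regular in the sense of [1]. They also give a sufficient condition, namely that $V(X)$ be binet, and they settle the case of surfaces. This leaves a gap for odd $q$ in every dimension at least three.

In the present article we close the gap. Let $M$ be the dual lattice of $N$, let $n$ be its rank, and assume that $V(X)$ spans $N_{\mathbb R}$. Our main result is the following (see Theorem 3.1 and Corollary 3.2):

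*Let $q\ge3$ be odd. Then $X$ is diagonally split at $q$ if and only if $V(X)$ is 2-regular and there is no rank two lattice $M\cap v_1^\perp\cap\dots\cap v_{n-2}^\perp$, with $v_i\in V(X)$, on which three ray generators restrict to pairwise independent linear forms divisible by two.*

The condition does not involve $q$. So the set of integers at which $X$ is diagonally split is empty, or consists of the odd integers $q\ge 3$, or consists of all integers $q\ge2$. All three cases occur among the blow-ups of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$ in at most four fixed points (see Example 3.6).

Section 1 introduces quotients of configurations of linear forms and the two obstructions. In Section 2 we prove that their absence forces the existence of lattice points in polyhedra (see Theorem 2.3). For unimodular configurations this is the theorem of A. Hoffman and J. Kruskal [6]. For full-dimensional polyhedra and determinants bounded by two it is due to S. Veselov and A. Chirkov [10]. In our setting the determinants can be as large as $2^n$. The classification follows in Section 3.

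The last section concerns smooth toric Fano varieties. For these, Payne's polytope is the one whose lattice points are the subject of Ewald's conjecture (see [4], and [9] for recent work). We show that no fixed dilate of this polytope satisfies Payne's criterion for all such varieties (see Theorem 4.2). This result does not decide Ewald's conjecture.

## 1. Configurations and Their Quotients

For toric varieties we use the notation of [5]. Throughout, $M$ is a lattice, $N=\operatorname{Hom}(M,\mathbb Z)$ is its dual, and elements of $N$ are viewed as linear forms on $M_{\mathbb R}$.

**1.1 Definition.** A *configuration* of rank $n$ is a pair $(M,V)$, where $M$ is a lattice of rank $n$ and $V\subset N$ is a finite set spanning $N_{\mathbb R}$. Put
$$\mathbb F_V:=\{u\in M_{\mathbb R};\ |v(u)|<1 \text{ for all } v\in V\}.$$
The configuration is *$q$-split* if for every $u\in\frac1qM$ there is an $m\in M$ with $u-m\in\mathbb F_V$.

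The elements of $V$ need not be primitive, and they may be zero. Our toric varieties have no torus factor, so that $(M,V(X))$ is a configuration. The only result on splittings that we use is the following.

**1.2 Theorem** (Payne, [8], Theorem 1.2). *The toric variety $X$ is diagonally split at $q$ if and only if $(M,V(X))$ is $q$-split.*

**1.3 Definition.** Let $(M,V)$ be a configuration and $W\subset V$. The *quotient* by $W$ is the configuration $(M_W,V_W)$, where $M_W:=M\cap W^\perp$ and $V_W$ consists of the restrictions of the forms $v\in V$ to $M_W$.

We allow $W=\emptyset$. A quotient of a quotient is again a quotient. Note that the restriction of a primitive form need not be primitive.

**1.4 Lemma.** *Every quotient of a $q$-split configuration is $q$-split.*

**Proof.** Given $u\in\frac1qM_W$, choose $m\in M$ with $u-m\in\mathbb F_V$. For $w\in W$ the integer $w(m)=-w(u-m)$ has absolute value less than one. Hence $m\in M_W$. □

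We now introduce the two obstructions.

**1.5 Definition.**

i) The *weight* of a configuration $(\mathbb Ze,V)$ of rank one is $\max_{v\in V}|v(e)|$. A *heavy line* is a configuration of rank one and weight at least three.

ii) A *doubled triangle* is a configuration $(M,V)$ of rank two such that, for some basis $x,y$ of $N$, the forms $2x$, $2y$ and $2x+2y$ belong to $V\cup -V$.

iii) A configuration is *admissible* if none of its quotients is a heavy line or a doubled triangle.

**1.6 Lemma.** *Heavy lines and doubled triangles are not $q$-split for any $q\ge2$. A configuration of rank one and weight two is not $q$-split for even $q$.*

**Proof.** Set $\alpha:=\lfloor q/2\rfloor/q$. Then $\frac13\le\alpha\le\frac12$, and $\alpha=\frac12$ for even $q$.

In rank one, let $v$ attain the weight $k$. For every $m\in\mathbb Ze$ we have $|v(\alpha e-m)|\ge k\alpha$. This is at least one if $k\ge3$, and also if $k=2$ and $q$ is even.

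For a doubled triangle, define $u\in\frac1qM$ by $x(u)=y(u)=\alpha$. Suppose that $u-m\in\mathbb F_V$ for some $m\in M$. The inequalities for $2x$ and $2y$ force $x(m)=y(m)=0$. Then $(2x+2y)(u-m)=4\alpha>1$, a contradiction. □

Following [1] and [3], we call a configuration *$k$-regular* if $kN\subset\mathbb Zv_1+\dots+\mathbb Zv_n$ for all linearly independent $v_1,\dots,v_n\in V$. The 1-regular configurations are the *unimodular* ones.

**1.7 Lemma.** *Let $k\in\{1,2\}$. A configuration is $k$-regular if and only if all its quotients of rank one have weight at most $k$. In this case, a point of $M_{\mathbb R}$ at which $n$ independent forms from $V$ take integral values lies in $\frac1kM$.*

**Proof.** Let $v_1,\dots,v_n\in V$ be independent, and let $e_i$ generate the lattice of the quotient by $\{v_j;\ j\ne i\}$. The basis dual to $v_1,\dots,v_n$ consists of the vectors $e_i/v_i(e_i)$.

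The inclusion $kN\subset\sum\mathbb Zv_i$ holds if and only if these vectors lie in $\frac1kM$, that is, if and only if each $v_i(e_i)$ divides $k$. For $k\le 2$ this means $|v_i(e_i)|\le k$. Every non-zero value of a form from $V$ on the generator of a quotient of rank one arises as such a number $v_i(e_i)$. Both assertions follow. □

In particular, admissible configurations are 2-regular.

## 2. Lattice Points in Polyhedra

Let $(M,V)$ be a configuration. By a *$V$-polyhedron* we mean a non-empty subset of $M_{\mathbb R}$ defined by finitely many inequalities $v\le b$ with $v\in V\cup-V$ and $b\in\mathbb Z$. The *cell* of a point $u\in M_{\mathbb R}$ is the $V$-polyhedron
$$C(u):=\{u'\in M_{\mathbb R};\ \lfloor v(u)\rfloor\le v(u')\le\lceil v(u)\rceil\text{ for all }v\in V\}.$$

**2.1 Remark.** The following properties are immediate from the definition.

i) $C(u)$ is a polytope, and it lies in every $V$-polyhedron that contains $u$.

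ii) A point $m\in M$ lies in $C(u)$ if and only if $u-m\in\mathbb F_V$. ◇

Call a non-zero form *imprimitive* if it is divisible in $N$ by an integer greater than one. For $v\neq0$ and $b\in\mathbb Z$, the hyperplane $v=b$ can miss $M$ only if $v$ is imprimitive. The next lemma shows that an admissible configuration has few such forms.

**2.2 Lemma.** *Let $(M,V)$ be a 2-regular configuration of rank $n$.*

i) *Every imprimitive form in $V$ is twice a primitive form.*

ii) *If $n=2$ and $V$ contains three pairwise independent imprimitive forms, then $(M,V)$ is a doubled triangle.*

iii) *If $(M,V)$ is admissible, then $V$ contains, up to sign, at most $n$ imprimitive forms.*

**Proof.** i) Let $v=kw\in V$, with $w$ primitive and $k\ge2$. Complete $v$ to a basis of $N_{\mathbb R}$ by forms $v_2,\dots,v_n\in V$, and let $e$ generate the lattice of the quotient by $\{v_2,\dots,v_n\}$. Lemma 1.7 gives $0<k|w(e)|\le2$. Hence $k=2$.

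ii) By i) the three forms are $2x$, $2y$ and $2z$ with $x,y,z$ primitive. Let $e$ generate $M\cap x^\perp$. Then $0<|2y(e)|\le2$ by Lemma 1.7, so $y(e)=\pm1$. Since $x$ is primitive, it follows that $x,y$ is a basis of $N$. In the same way $x,z$ and $y,z$ are bases. Therefore $z=\pm x\pm y$, and a change of the signs of $x$ and $y$ gives $z=x+y$.

iii) Choose one representative of each imprimitive form of $V$ up to sign. We show that these representatives are linearly independent. Otherwise let $v_1,\dots,v_r$ be a minimal dependent subset. By i), no two representatives are proportional. Hence $r\ge3$ and
$$v_r=c_1v_1+\dots+c_{r-1}v_{r-1},\qquad c_i\ne0\ \text{ for all } i.$$

Complete $v_1,\dots,v_{r-1}$ to a basis $B\subset V$ of $N_{\mathbb R}$, and put $W:=B\setminus\{v_1,v_2\}$. The lattice $M_W$ has rank two. On it, $v_1$ and $v_2$ are independent and $v_r=c_1v_1+c_2v_2$. So the restrictions of $v_1,v_2,v_r$ are pairwise independent, and they are still divisible by two. The quotient by $W$ is 2-regular by Lemma 1.7. By ii) it is a doubled triangle, which contradicts admissibility. □

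**2.3 Theorem.** *For a configuration $(M,V)$ the following statements are equivalent:*

i) *$(M,V)$ is admissible.*

ii) *Every $V$-polyhedron whose affine hull meets $M$ contains a point of $M$.*

**Proof.** Assume ii). For $W\subset V$, every $V_W$-polyhedron is also a $V$-polyhedron. So it suffices to exhibit, for each of the two obstructions, a full-dimensional polyhedron without lattice points. For a heavy line with $v$ attaining the weight, take the segment $1\le v\le2$. For a doubled triangle, take
$$2x\ge1,\qquad 2y\ge1,\qquad 2x+2y\le3.$$
This proves i).

For the converse we treat all admissible configurations simultaneously and use induction on the dimension of the polyhedron $\Pi$. The case of dimension zero is trivial.

The affine hull of $\Pi$ is cut out by those defining inequalities that hold with equality on $\Pi$. By assumption it contains a point $p\in M$, so it equals $p+(M_W)_{\mathbb R}$ for some $W\subset V$. Then $\Pi-p$ is a full-dimensional polyhedron for the admissible configuration $(M_W,V_W)$. We may therefore assume that $\dim\Pi=n=\operatorname{rank}M\ge1$.

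Choose $u\in\Pi$ such that $v(u)\notin\mathbb Z$ for all non-zero $v\in V$. Then $C:=C(u)$ is an $n$-dimensional polytope contained in $\Pi$. Its facets are $V$-polyhedra of dimension $n-1$. By induction it is enough to find a facet of $C$ whose affine hull meets $M$.

Suppose that there is none. Each facet spans a hyperplane $v=b$ with $0\ne v\in V$ and $b\in\mathbb Z$. As this hyperplane misses $M$, the form $v$ is imprimitive. By Lemma 2.2 i) it is twice a primitive form, and so $b$ is odd.

The polytope $C$ has at least $n+1$ facets. By Lemma 2.2 iii), two of them belong to the same form $v$ up to sign. Thus $v$ takes two different odd values on $C$. But $v(C)$ lies in the interval $[\lfloor v(u)\rfloor,\lceil v(u)\rceil]$ of length one. This contradiction completes the proof. □

## 3. The Classification

**3.1 Theorem.** *Let $(M,V)$ be a configuration and $q\ge2$.*

i) *If $q$ is odd, then $(M,V)$ is $q$-split if and only if it is admissible.*

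ii) *If $q$ is even, then $(M,V)$ is $q$-split if and only if it is unimodular.*

For ray generators, statement ii) is the result of [3] mentioned in the introduction. We include its short proof for completeness.

**Proof.** In both cases the condition is necessary by Lemmas 1.4, 1.6 and 1.7.

For sufficiency, let $u\in\frac1qM$. By Remark 2.1 ii) we have to find a lattice point in $C(u)$. Let $c$ be a vertex of $C(u)$. If the configuration is unimodular, then $c\in M$ by Lemma 1.7, and we are done.

Now let the configuration be admissible and $q$ odd. Lemma 1.7 gives $c\in\frac12M$. Since $q-1$ is even, the affine combination
$$q\,u-(q-1)\,c$$
is a point of $M$. Thus the affine hull of $C(u)$ meets $M$, and Theorem 2.3 yields a lattice point in $C(u)$. □

Together with Theorem 1.2 this answers the question for toric varieties. The formulation in the introduction follows by Lemmas 1.7 and 2.2 ii).

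**3.2 Corollary.** *For a toric variety $X$, exactly one of the following holds:*

i) *$V(X)$ is unimodular, and $X$ is diagonally split at every $q\ge2$.*

ii) *$V(X)$ is admissible but not unimodular, and $X$ is diagonally split precisely at the odd $q\ge3$.*

iii) *$V(X)$ has a heavy line or a doubled triangle as a quotient, and $X$ is diagonally split at no $q$.* □

In particular, if $X$ is not diagonally split at $3$, then it is not diagonally split at all. Moreover, every failure is visible on few rays.

**3.3 Corollary.** *An $n$-dimensional toric variety $X$ is diagonally split at $q$ if and only if $(M,V')$ is $q$-split for every spanning subset $V'\subset V(X)$ with at most $n+1$ elements.*

**Proof.** Since $\mathbb F_{V(X)}\subset\mathbb F_{V'}$, the condition is necessary.

If $X$ is not diagonally split at $q$, then by Theorem 3.1 one of the obstructions of Lemma 1.6 occurs as the quotient by some $W$. We may take $W$ linearly independent. In rank one the obstruction involves the $n-1$ elements of $W$ and one further form. In rank two it involves the $n-2$ elements of $W$ and three further forms. These forms make up a spanning subset that is not $q$-split. □

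The lattice point property in Theorem 2.3 also applies to divisors that are not nef. For an invariant Weil divisor $D=\sum a_vD_v$, let $P_D$ be the polyhedron given by the inequalities $v\ge-a_v$.

**3.4 Corollary.** *Let $X$ be complete and diagonally split at some $q$, and let $D$ and $E$ be invariant Weil divisors with full-dimensional polytopes. Then $P_D$ contains a lattice point. Moreover, every lattice point in the interior of $P_D+P_E$ is the sum of a lattice point of $P_D$ and a lattice point of $P_E$.*

**Proof.** An interior point $z$ of $P_D+P_E$ is a sum of interior points of $P_D$ and $P_E$. If $z\in M$, then $P_D\cap(z-P_E)$ is therefore a full-dimensional $V(X)$-polyhedron, as is $P_D$ itself. Now apply Corollary 3.2 and Theorem 2.3. □

**3.5 Examples.**

i) The ray generators of a surface are primitive, so they do not form a doubled triangle. We recover the result of [3] that a toric surface is diagonally split at odd $q$ if and only if it is 2-regular.

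ii) Suppose that all determinants of $n$ ray generators have absolute value at most two. Then $V(X)$ is 2-regular. A doubled triangle would produce a non-zero determinant divisible by four. Hence $X$ is diagonally split at all odd $q$.

iii) The forms $\pm x_i$, $\pm2x_i$ and $\pm x_i\pm x_j$ on $\mathbb Z^n$ constitute an admissible configuration. Indeed, every quotient is of the same type up to the zero form, and its only imprimitive forms are the $\pm2x_i$. Here the determinant $2^n$ occurs. ◇

The following example shows that the second obstruction is needed even for smooth projective varieties.

**3.6 Example.** In $N=\mathbb Z^3$ consider
$$v_1=(1,1,1),\quad v_2=(1,-1,-1),\quad v_3=(-1,1,-1),\quad v_4=(-1,-1,1).$$
For $1\le r\le4$, let $X_r$ be the blow-up of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$ in $r$ fixed points whose ray generators are $\pm e_1,\pm e_2,\pm e_3,v_1,\dots,v_r$.

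A primitive vector of $M$ annihilated by two independent ray generators has one or two entries $\pm1$, and its other entries vanish. By Lemma 1.7, all the $X_r$ are therefore 2-regular. For $r=1$ these vectors are, up to sign and permutation, $(1,0,0)$ and $(1,-1,0)$, so $X_1$ is unimodular. For $r\ge2$, the vector $(1,-1,0)$ is annihilated by $v_1$ and $e_3$, while $v_2$ takes the value $2$ on it. So $X_r$ is not unimodular.

In the quotient by $e_i$, all non-zero forms are primitive. By symmetry it remains to consider the quotient by $v_1$. On the lattice $x+y+z=0$ the $e_i$ stay primitive, whereas $v_2,v_3,v_4$ restrict to
$$2x,\qquad 2y,\qquad -2x-2y.$$
Hence a doubled triangle occurs only for $r=4$.

Thus $X_1$ is diagonally split at all $q$, the varieties $X_2$ and $X_3$ precisely at the odd $q$, and $X_4$ at no $q$. Taking products of $X_4$ with projective spaces gives, in every dimension at least three, a smooth projective 2-regular toric variety that is never diagonally split. ◇

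## 4. Fano Varieties

Let $X$ be a smooth toric Fano variety with anticanonical polytope $P$. Then $\mathbb F_{V(X)}$ is the interior of $P\cap-P$. In this section we show that no constant dilation factor makes Payne's criterion hold for all such $X$. The construction adapts the tree example of A. Hoffman from discrepancy theory (see [7]), in which rounding errors accumulate along a path from the root to a leaf.

Fix $k\ge2$. Let $\mathcal T$ be the rooted tree in which every vertex of depth less than $k$ has $k$ children and the vertices of depth $k$ are the leaves. Denote the root by $r$, the depth of a vertex $a$ by $d(a)$, and the set of children of a non-leaf $a$ by $\operatorname{ch}(a)$. Let $N:=\mathbb Z^{\mathcal T}$, with basis $e_a$. Its rank is
$$n=1+k+\dots+k^k.$$
For a non-leaf $a$ put
$$f_a:=k\,e_a-\sum_{b\in\operatorname{ch}(a)}e_b .$$
Let $V$ consist of all the $e_a$, all the $f_a$ and the vector $-e_r$.

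**4.1 Lemma.** *There is a smooth toric Fano variety $Y_k$ with $V(Y_k)=V$.*

**Proof.** Let $P\subset M_{\mathbb R}$ be given by $v\ge-1$ for $v\in V$. In the coordinates $y_a:=e_a+1$, its inequalities read
$$0\le y_r\le2,\qquad y_b\ge0\ \ (b\in\operatorname{ch}(a)),\qquad\sum_{b\in\operatorname{ch}(a)}y_b\le k\,y_a+1,$$
where $a$ runs through the non-leaves. So $P$ is a polytope, and it contains the origin of $M_{\mathbb R}$ in its interior.

Partition $V$ into the block $\{e_r,-e_r\}$ and the blocks $\{f_a\}\cup\{e_b;\ b\in\operatorname{ch}(a)\}$. Since $ky_a+1\ge1$ on $P$, the inequalities of one block are never all tight at a point of $P$. Omitting one element from each block leaves exactly $n$ forms. Hence the tight forms at a vertex of $P$ are obtained in this way. Conversely, every such choice determines a vertex, as one sees by solving the equations from the root downwards.

Ordered by depth, the $n$ chosen forms have a block triangular matrix. Its first diagonal block is $\pm1$. Every other diagonal block consists of $k$ of the $k+1$ ray generators of $\mathbb P^k$. So these forms are a basis of $N$.

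Thus $P$ is a lattice polytope whose normal fan is smooth and has $V$ as its set of ray generators. As $P$ is the anticanonical polytope, the associated toric variety is Fano. □

**4.2 Theorem.** *For every $k\ge2$ and every $q\ge2$, there is a class in $\frac1qM/M$ that has no representative in $\frac k3\cdot\mathbb F_{V(Y_k)}$.*

**Proof.** Set $\alpha:=\lfloor q/2\rfloor/q$, and define $u\in\frac1qM$ by $e_a(u):=\alpha\,d(a)$. Suppose that some $w\in u+M$ satisfies $|v(w)|<k/3$ for all $v\in V$. Write $w_a:=e_a(w)$.

Let $a$ be a non-leaf. The inequality for $f_a$ says that the mean of the differences
$$w_b-w_a,\qquad b\in\operatorname{ch}(a),$$
lies in the open interval $(-\frac13,\frac13)$. Each of these differences belongs to $\alpha+\mathbb Z$, and this set does not meet that interval. Consequently $a$ has a child $b$ with $w_b\ge w_a+\frac13$ and a child $b'$ with $w_{b'}\le w_a-\frac13$. At one of these two children the absolute value of $w$ is at least $|w_a|+\frac13$.

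Starting at the root and repeating this step $k$ times, we reach a leaf $a$ with $|e_a(w)|\ge k/3$. This is a contradiction. □

**4.3 Remark.** In terms of $n=\dim Y_k$, the factor $k/3$ is asymptotic to $\frac13\log n/\log\log n$. In particular, the covering radius of $P\cap-P$ is unbounded on the class of smooth reflexive polytopes $P$. ◇
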